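# The Cost of Random Faults for Broadcast in Radio Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much random transmission faults can slow down broadcast in a radio network. Among the $n$-node networks that admit a fault-free broadcast in $t$ rounds, the worst-case broadcast time under faults of constant probability $p$ is $\Theta(\min\{t\log n,\ t+\log^2 n\})$. This settles a question of Pelc and Peleg [PODC 2005], who asked whether it is $\Theta(t\log n)$. The lower bound holds even for algorithms that know the faults in advance.

We also give faster algorithms for broadcasting $k$ messages to distance $D$ under such faults. With known topology, $(1+\varepsilon)D/(1-p)+O(k\log n+\log^2 n)$ rounds suffice, so a message crosses any radio network almost as fast as it crosses a path. With unknown topology and collision detection, $O(D+k\log n+\log^4 n)$ rounds suffice, even if the faults also affect collision detection. To our knowledge, this is the first fault-tolerant algorithm that is linear in $D$ and does not need the topology.

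## 1 Introduction

In the classical radio network model, interference is the only obstacle to communication: a packet that is alone in a listener's neighborhood always arrives. The fastest broadcast algorithms depend on this. They time their transmissions so that a message advances in lockstep with a schedule, and one lost packet makes it miss its turn.

Real links lose packets at random. Repeating every round $O(\log n)$ times hides the losses, and it is natural to ask when this factor is needed. Pelc and Peleg [16] asked for the optimal broadcast time under random faults as a function of the fault-free time. We answer their question.

Censor-Hillel et al. [5] showed that a running time linear in the diameter survives random faults, provided that all nodes know the network. We show that collision detection can replace this knowledge. When the network is known, we obtain the best possible constant in front of the diameter, up to a factor $1+\varepsilon$.

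### 1.1 Model and Problem Statements

The network is a connected undirected graph on $n$ nodes with a source $s$. We write $D$ for the largest distance from $s$. The source has $k\le n^{O(1)}$ messages of $B$ bits each, and all nodes must learn them. In each synchronous round, a node either listens or transmits a packet of $B+O(\log n)$ bits. Our bounds hold for every $B$.

Fix a constant $p<1$ and let $q=1-p$. A *link* is an ordered pair of neighbors. In each round, each link *works* with probability at least $q$. Link states are independent across rounds and independent of the nodes' coins. Within a round they may be arbitrarily correlated. Our algorithms use only the following rules.

- **(R1)** If $v$ listens, $u$ is its only transmitting neighbor, and the link $(u,v)$ works, then $v$ receives the packet of $u$.
- **(R2)** Any packet that $v$ receives was sent in that round by a neighbor.
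- **(R3)** With *collision detection*, a listener can also tell silence from non-silence. It hears silence if no neighbor transmits. It hears non-silence if some neighbor transmits over a working link.

Thus a fault may hide a collision. We call sensing *reliable* if a listener hears non-silence whenever some neighbor transmits.

The rules cover the three standard fault types. In each of them, every node is faulty in every round independently with probability $p$, and the classical collision rule applies otherwise.

- With *omission faults* [16], a faulty node stays silent.
- With *sender faults* [5], a faulty transmitter sends noise.
- With *receiver faults* [5], a faulty listener gets no packet.

In the unknown topology setting, nodes have distinct $O(\log n)$-bit identifiers and a common round counter. They know $p$, $k$, and a polynomial upper bound on $n$, but they need not know $D$. "With high probability" (w.h.p.) means with probability $1-n^{-c}$ for any desired constant $c$. Logarithms are binary, $n$ is sufficiently large, and hidden constants may depend on $p$ and $\varepsilon$.

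### 1.2 Our Results

We prove three theorems.

**Theorem 1.1.** *Fix $p\in(0,1)$ and one of the three fault types, and let $2\le t<n$. Consider the $n$-node networks, with known topology and without collision detection, whose fault-free single-message broadcast time is at most $t$. The worst-case time needed to broadcast a message in such a network w.h.p. is*
$$\Theta\big(\min\{t\log n,\ t+\log^2 n\}\big).$$

**Theorem 1.2.** *For every constant $\varepsilon>0$, with known topology and without collision detection, $k$ messages can be broadcast w.h.p. in $(1+\varepsilon)D/q+O(k\log n+\log^2 n)$ rounds.*

**Theorem 1.3.** *For every constant $\varepsilon>0$, with unknown topology and with collision detection, $k$ messages can be broadcast w.h.p. in $(1+\varepsilon)D/q^2+O(k\log n+\log^4 n)$ rounds. If sensing is reliable, the first term improves to $(1+\varepsilon)D/q$.*

Theorem 1.1 says that plain repetition is optimal in the worst case exactly when $t=O(\log n)$. Beyond that point, faults cost only a constant factor and an additive $O(\log^2 n)$.

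Each term of Theorem 1.2 is necessary. On a path with receiver faults, the message needs a sum of $D$ geometric waiting times, which is $(1-o(1))D/q$ rounds. The bounds $\Omega(\log^2 n)$ [1] and $\Omega(k\log n)$ [2] hold even without faults.

For Theorem 1.3, the best previous bound under faults with unknown topology was $O(D\log n+k\log n+\log^2 n)$ [5], which does not use collision detection. For $p=0$, the theorem also lowers the additive $\log^6 n$ in the $k$-message bound of [12]. We do not claim that $\log^4 n$ or the factor $1/q^2$ is optimal.

The proofs have three main ingredients.

**(A)** We construct a network whose receivers fall into many degree classes. Without faults, each class can be served in one round. With faults, each class needs $\Omega(\log n)$ rounds that are of little use to the other classes.

**(B)** We introduce *scaffolds*. A scaffold organizes a network into $O(\log n/\log\log n)$ tiers, each with only $O(\log\log n)$ families of interference-free paths and little contention between them. It can be built with simple local tests.

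**(C)** We give a coded schedule atop a scaffold. It runs at speed close to $q$, and it recovers from a setback in $\mathrm{poly}(\log\log n)$ rounds.

### 1.3 Related Work

**Without faults.** Bar-Yehuda, Goldreich and Itai [4] introduced the Decay protocol. For known topology, Gąsieniec, Peleg and Xin [11] achieved $D+O(\log^2 n)$ rounds by pipelining along interference-free paths. Kowalski and Pelc [15] achieved $O(D+\log^2 n)$ deterministically. Cicalese, Manne and Xin [8] refined the path decomposition with a second, coarser ranking, which is a precursor of our tiers.

Ghaffari, Haeupler and Khabbazian [12] broadcast $k$ messages in $O(D+k\log n+\log^2 n)$ rounds with known topology, and in $O(D+k\log n+\log^6 n)$ rounds with collision detection. The preprint [3] states an $O(D+\log^2 n)$ bound for one message with collision detection. We use four techniques of [12]: cutting the network into rings with a collision wave, recruiting neighbors, scheduling by virtual distance, and analyzing a schedule backwards in time.

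**With faults.** Pelc and Peleg [16] proved the $O(t\log n)$ upper bound and showed that $O(t+\log n)$ is not always achievable. For known topology, Censor-Hillel et al. [5] obtained $O(D+(k+\log n)\log n\log\log n)$ rounds. They cut paths into blocks of $\Theta(\log\log n)$ nodes, an idea that we also use.

Xin and Xia [17] combine [5] and [8] and state the bound $O(D+k\log n+\log^2 n)$ for known topology, without a separate proof of the multi-message case. We do not rely on their results, and we claim no priority for that asymptotic bound. What is new beyond it is the lower bound in Theorem 1.1, the leading constant in Theorem 1.2, and Theorem 1.3.

The overhead of making arbitrary radio protocols fault-tolerant is studied in [6, 10]. The speed $q$ is known as the information velocity of a line of erasure links [7, 9], where there is no interference.

## 2 Single-Message Broadcast

In Section 2.1 we construct the hard network. In Section 2.2 we prove Theorem 1.1, using Theorem 1.2 for one of the upper bounds.

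### 2.1 The Hard Network

Let $N=\lfloor n^{1/4}\rfloor$ and $\kappa=\min\{t-1,\lfloor\frac14\log N\rfloor\}$. Let $T=\lfloor c\kappa\log N\rfloor$, where the constant $c>0$ is small enough that
$$e^{-40c\log N}\ge N^{-1/10}\qquad\text{and}\qquad p^{10c\log N}\ge N^{-1/10}.$$

> **The Network.** The source is adjacent to $\kappa$ disjoint classes $S_1,\dots,S_\kappa$ of $N$ *senders* each. Let $P_i=S_1\cup\dots\cup S_{i-1}$ and $\pi_i=2^i/\sqrt N$.
>
> Every sender $u\in S_i$ *owns* $N^2$ *receivers*. Each of them is adjacent to $u$, and to each node of $P_i$ independently with probability $\pi_i$.
>
> The remaining nodes are leaves attached to the source.

Without faults, the source transmits and then $S_1,\dots,S_\kappa$ transmit in turn. This completes the broadcast in $\kappa+1\le t$ rounds.

The next lemma shows that every short schedule leaves some class dependent on few rounds. Its use of degree classes and of a correlation inequality follows Alon et al. [1].

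**Lemma 2.1.** *The edges can be chosen so that the following holds for every sequence $X_1,\dots,X_T$ of sets of senders. There are a class $i$, a set $I$ of at most $10c\log N$ rounds, and a set $Z$ of at most $N^{2/3}$ senders with this property: every $u\in S_i\setminus Z$ owns at least $N^{1.9}/2$ receivers $v$ such that, whenever $v$ has exactly one neighbor in $X_\tau$, that neighbor is $u$ and $\tau\in I$.*

*Proof.* Fix the sequence. Start with $Z=\emptyset$ and run stages $i=\kappa,\dots,1$. In stage $i$, as long as some unmarked round $\tau$ satisfies
$$\pi_i\,|(X_\tau\cap P_i)\setminus Z|\le 4,$$
mark it and add $X_\tau\cap P_i$ to $Z$. Since $P_1=\emptyset$, every round is eventually marked.

Let $Z_i$ be the set $Z$ after stage $i$, and let $I_i$ be the set of rounds marked in stage $i$. We have $|Z_i|\le 4T/\pi_1\le N^{2/3}$. For a round $\tau$ that is still unmarked after stage $i$, put $\nu_{\tau,i}=\pi_i|(X_\tau\cap P_i)\setminus Z_i|$, which exceeds $4$. Define
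$$\mathrm{cost}(i)=\pi_i|Z_i|+|I_i|+\sum_{\tau\text{ unmarked after stage }i}\frac1{\nu_{\tau,i}}.$$

Consider what a round $\tau\in I_j$ contributes to $\sum_i\mathrm{cost}(i)$.

- It adds at most $4/\pi_j$ nodes to $Z$, so it contributes at most $\sum_{i\le j}4\pi_i/\pi_j\le 8$ to the first terms.
- It contributes $1$ to the second terms.
- For $i>j$ we have $\nu_{\tau,i+1}\ge2\nu_{\tau,i}$, because $P_{i+1}\supseteq P_i$ and $Z_{i+1}\subseteq Z_i$. So it contributes at most $1/2$ to the third terms.

Hence some class has $\mathrm{cost}(i)\le10T/\kappa\le10c\log N$. We take this $i$, with $I=I_i$ and $Z=Z_i$.

Call a receiver of class $i$ *hard* if it has no neighbor in $Z\cap P_i$ and has at least two neighbors in $(X_\tau\cap P_i)\setminus Z$ for every round $\tau$ that is unmarked after stage $i$. The first condition has probability at least $e^{-2\pi_i|Z|}$, and it is independent of the second.

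For one round, the second condition fails with probability at most $2/\nu_{\tau,i}\le1/2$, by Chebyshev's inequality. These conditions are increasing events, so by Harris's inequality they all hold with probability at least $\exp(-4\sum_\tau1/\nu_{\tau,i})$. A receiver is therefore hard with probability at least $e^{-4\,\mathrm{cost}(i)}\ge N^{-1/10}$.

Let $v$ be a hard receiver owned by $u\in S_i\setminus Z$. There are three kinds of rounds.

- If $\tau$ is unmarked after stage $i$, then $v$ has at least two neighbors in $X_\tau$.
- If $\tau\in I_j$ with $j>i$, then $X_\tau\cap(P_i\cup S_i)\subseteq Z$, so $v$ has no neighbor in $X_\tau$.
- If $\tau\in I$, then $X_\tau\cap P_i\subseteq Z$, so only $u$ can be a neighbor of $v$ in $X_\tau$.

So $v$ has the required property. By a Chernoff bound, a given sender of class $i$ owns fewer than $N^{1.9}/2$ hard receivers with probability at most $e^{-N^{1.9}/8}$. There are only $2^{\kappa NT}=2^{O(N\log^3N)}$ sequences, so a union bound completes the proof. ∎

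### 2.2 The Worst-Case Broadcast Time

**Theorem 1.1 (restated).** *Under each of the three fault types, the worst-case broadcast time over networks with fault-free time at most $t$ is $\Theta(\min\{t\log n,\ t+\log^2 n\})$.*

*Proof.* Repeating each round of a fault-free schedule $O(\log n)$ times gives $O(t\log n)$. Since $D\le t$, Theorem 1.2 gives $O(t+\log^2 n)$. The success of that algorithm does not depend on the content of the message, so by averaging we may also fix its coins and make it deterministic.

A path of length $t$, padded with leaves at the source, needs $t$ rounds. It remains to prove the lower bound $T=\Omega(\min\{t,\log n\}\log n)$. Take the network of Lemma 2.1 and draw the faults of the first $T$ rounds in advance. We show that, with probability $1-o(1)$, some receiver gets no packet no matter what the nodes do.

Let $X_\tau$ be the set of senders that emit a packet or noise in round $\tau$, and let $i,I,Z$ be given by the lemma.

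*Omission and sender faults.* For a fixed class and a fixed set of at most $10c\log N$ rounds, the expected number of senders in the class that are faulty in all these rounds is at least $N^{0.9}$. Apply a Chernoff bound and a union bound over the at most $\kappa2^T$ choices. With probability $1-o(1)$, this number exceeds $N^{2/3}$ for every choice. Then some $u\in S_i\setminus Z$ is faulty throughout $I$, and the receivers that the lemma provides for $u$ get no packet.

*Receiver faults.* Fix a sequence $X_1,\dots,X_T$ and a sender $u\in S_i\setminus Z$. Each of its at least $N^{1.9}/2$ receivers from the lemma is faulty throughout $I$, independently, with probability at least $N^{-1/10}$. The probability that none is, is at most $e^{-N^{1.8}/2}$. A union bound over all sequences finishes the proof. ∎

## 3 Multi-Message Broadcast

Sections 3.1 to 3.4 show how to deliver one batch of $\lceil\log n\rceil$ messages across a *ring*. A ring is a graph with at most $n$ nodes and a source set $L_0$, in which every node is within distance $W$ of $L_0$. Sections 3.5 and 3.6 chain rings together to prove Theorems 1.2 and 1.3.

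### 3.1 Challenges in Tolerating Faults

The schedule of [11] has $\Theta(\log n)$ families of paths, which take turns. After a fault, a message must wait for the next turn of its family. Longer turns make such setbacks rare, but they also lengthen every wait. This is where [5] loses a factor $\log\log n$.

We let only $O(\log\log n)$ families take turns at any place and time. Together they form a tier. A tier keeps the channel long enough to deliver a whole batch, and setbacks inside a tier are cheap. The difficulty is that a node changing paths may have too many competing neighbors for such short turns. We pass these nodes to another tier, in which a small random sample serves them.

### 3.2 Scaffolds

Let $L_\ell$, called *level* $\ell$, be the set of nodes at distance $\ell$ from $L_0$. Every node outside $L_0$ fixes a neighbor on the previous level as its *parent*. We picture $L_0$ at the top. All distances are measured inside the ring.

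The basic operation moves a set of nodes upwards until they come close to each other, and then discards a constant fraction of them.

> **Thinning a set $S$.**
>
> 1. For $\ell=W,\dots,1$, let $A_\ell$ consist of $S\cap L_\ell$ and the parents of the free nodes of $A_{\ell+1}$, where $A_{W+1}=\emptyset$. A node of $A_\ell$ is *blocked* if it is within distance 2 of another node of $A_\ell$ or of a blocked node of $A_{\ell+1}$. Otherwise it is *free*. Let $K$ be the set of all blocked nodes.
> 2. Each node of $K$ tosses a fair coin. A tails node within distance 2 of a heads node is *dropped*. Let $S'$ be the rest of $K$.
> 3. Each dropped node that has no heads neighbor selects one neighbor that is adjacent to a heads node. Let $C$ be the set of selected nodes.

Call the parent of a free node a *relay*.

**Lemma 3.1.**

*(a) The edges between free nodes and their parents form vertex-disjoint downward paths, which we call* tracks. *The top of each track is in $K\cup L_0$. Every node of $S$ is in $K\cup L_0$ or on a track.*

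*(b) No relay is adjacent to a free node, except its parent and its child on its track.*

*(c) $|C|\le|K|\le|S|$ and $\mathbb E|S'|\le\frac34|S|$.*

*Proof.* Two free nodes cannot share a parent, since they would be within distance 2. This gives (a).

For (b), let a relay $u$ be adjacent to a free node $v\in L_\ell$. If $u\in L_{\ell-1}$, then its free child is within distance 2 of $v$, so that child is $v$. The case $u\in L_\ell$ is impossible, since then $u\in A_\ell$. If $u\in L_{\ell+1}$, then $u\in A_{\ell+1}$, and $u$ is free because $v$ is not blocked. Its parent lies in $A_\ell$ within distance 2 of $v$, so that parent is $v$.

For (c), map each blocked node to the bottom of the track that it tops, or to itself if it tops none. This is an injection into $S$. Every blocked node has another blocked node within distance 2, so it is dropped with probability at least $1/4$. ∎

Let $h=\lceil4\log\log n\rceil$, and let $\Sigma_0$ be the set of all nodes of the ring.

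> **Tier $j$ of a Scaffold.**
>
> Put $S_0=\Sigma_j$. For each *color* $i=0,\dots,h-1$, thin $S_i$. This gives the sets $K_i$, $C_i$ and $S_{i+1}=S_i'$, and the tracks of color $i$.
>
> The *terminals* of the tier are the nodes of $R_j=\Sigma_j\cup\bigcup_i(K_i\cup C_i)$.
>
> The set $\Sigma_{j+1}$ consists of $S_h$ and a random sample that contains each terminal independently with probability $(3/4)^h$.

A node is an *entry* of tier $j$ if it lies in $L_0$, lies in $\Sigma_{j+1}$, or is adjacent to $\Sigma_{j+1}$. A node is *served* by tier $j$ if it is a terminal, a neighbor of a terminal, or on a track of the tier. Tier 0 serves all nodes. Every entry of tier $j$ outside $L_0$ is served by tier $j+1$.

**Lemma 3.2.** *For some $J=O(\log n/h)$, w.h.p. $\Sigma_J=\emptyset$, and in every tier each non-entry has at most $2^h$ terminal neighbors.*

*Proof.* Condition on $\Sigma_j$. By Lemma 3.1(c),
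$$\mathbb E|R_j|\le\Big(1+2\sum_i(3/4)^i\Big)|\Sigma_j|\le9|\Sigma_j|.$$
Hence $\mathbb E|\Sigma_{j+1}|\le10(3/4)^h|\Sigma_j|\le|\Sigma_j|/\log n$, and Markov's inequality gives the first claim. A node with more than $2^h$ terminal neighbors has none in the sample with probability at most $e^{-(3/2)^h}\le e^{-\log^2n}$. ∎

We call a scaffold with tiers $0,\dots,J-1$ *good* if it has these two properties.

Finally, we label the terminals of a tier with a form of the virtual distance of [12]. A *slow leg* joins two adjacent terminals. A *fast leg* leads from the top of a track to a lower terminal on that track. For a node $v$ that is a terminal or lies in $L_0$, let $d(v)$ be the least number of legs leading to $v$ from an entry that is a terminal or lies in $L_0$.

**Lemma 3.3.** *All labels are at most $3h$, and the labels of adjacent terminals differ by at most one.*

*Proof.* The nodes of $S_h$ and $L_0$ have label 0. Every node of $K_i\cup C_i$ is at most two slow legs from $S_{i+1}$. Every node of $S_i$ is at most one fast leg from $K_i\cup L_0$. Downward induction on $i$ gives the first claim. The second holds because slow legs go in both directions. ∎

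### 3.3 A Transmission Schedule Atop a Scaffold

The goal of this subsection and the next is the following lemma.

**Lemma 3.4.** *Suppose that the nodes of $L_0$ know a batch of $g=\lceil\log n\rceil$ messages, and that every node knows its level and its role in a good scaffold. For every constant $\varepsilon>0$, all nodes can learn the batch w.h.p. in $(1+\varepsilon)W/q+O(\log^2n)$ rounds.*

**Coding.** We use random linear network coding [14] over a field $\mathbb F$ whose size is a constant power of two. A packet holds a linear combination of the batch and its coefficient vector in $\mathbb F^g$. The latter takes $O(\log n)$ bits. A *fresh* packet is a uniformly random element of the span of what the node holds, possibly zero.

Following Haeupler [13], a node *knows* a nonzero $\mu\in\mathbb F^g$ if it holds a packet whose coefficient vector is not orthogonal to $\mu$. A fresh packet of such a node is non-orthogonal to $\mu$ with probability $1-1/|\mathbb F|$. A node that knows every nonzero $\mu$ holds a spanning set and can decode.

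**Parameters.** Fix an integer $r\ge2$, large in terms of $1/\varepsilon$. Choose constant integers $\eta\ge r$ and $\gamma\ge2$, and the field $\mathbb F$, so that
$$\Pr\big[\mathrm{Bin}(\lceil(1+\tfrac1r)\eta/q\rceil,\,q)<\eta\big]+\frac1{|\mathbb F|}\le2^{-9r},\qquad(1-q/11)^\gamma\le2^{-4r}.\tag{1}$$
Put $H=3\gamma rh$. Let $m=\Theta(\log n)$ be a sufficiently large multiple of $r$, and put $M=(1+\frac1r)m$.

**Space.** *Segment* $a$ consists of the parent edges between levels $a\eta$ and $(a+1)\eta$. A *piece* is the part of a track inside one segment. *Block* $b$ consists of the levels $bH\eta,\dots,(b+1)H\eta-1$. The parent edges whose upper end is in a given block form $H$ segments, and we say that their pieces belong to that block.

**Time.** A *step* has $\lceil(1+\frac1r)\eta/q\rceil$ rounds. A *slot* has $(1+\frac1r)H$ steps, followed by $3\gamma h=H/r$ *slow rounds*. So a slot lasts $(1+O(1/r))H\eta/q=O(h)$ rounds.

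Let $\phi(b)=\lceil(1+\frac1r)b\rceil$, and note that $\phi(b\pm m)=\phi(b)\pm M$.

> **The Schedule.** Block $b$ works for tier $j$ in the slots $\sigma$ with
> $$\phi(b)+3M(J-1-j)<\sigma\le\phi(b)+3M(J-j).$$
> In such a slot, it does the following with the tracks and terminals of tier $j$.
>
> *Steps.* In step $\tau$ of the slot, its pieces of color $(\sigma-b)\bmod h$ in segments $a\equiv\tau\pmod2$ are *active*. The top node of an active piece draws a fresh packet and transmits it throughout the step. Every other node of the piece, except the last, listens until it receives a packet and then repeats it until the step ends.
>
> *Slow rounds.* There are $\gamma$ rounds for each pair $(e,i)\in\{0,1,2\}\times\{1,\dots,h\}$. In such a round, every terminal $v$ with $d(v)\equiv e\pmod3$ draws a fresh packet and transmits it with probability $2^{-i}$.
>
> A node that is not transmitting listens, and it stores every packet it receives.

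The schedule ends after at most $\phi(\lfloor W/(H\eta)\rfloor)+3MJ$ slots. This is $(1+O(1/r))W/q+O(MJh)$ rounds, and $MJh=O(\log^2n)$, as Lemma 3.4 requires.

### 3.4 The Analysis

We first check that active pieces do not disturb each other.

**Lemma 3.5.** *Let $x$ be a non-top node of an active piece. Suppose that the links from the top of the piece down to $x$ work, in this order, in some increasing sequence of rounds of the step. Then $x$ receives the packet drawn by the top node.*

*Proof.* Since $\eta\ge2$, transmitters of other active segments are not adjacent to non-top nodes of this piece. The transmitters of the same segment are relays of the same tier and color. By Lemma 3.1(b), a non-top node of the piece can therefore hear only its parent and its child. By (R2), the nodes of the piece obtain the packet in top-down order. So a node's child is silent until the node has the packet, and the claim follows from (R1). ∎

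Fix a nonzero $\mu\in\mathbb F^g$. If a fresh packet is drawn by a node that knows $\mu$, call it *lucky* if it is not orthogonal to $\mu$. For any other fresh packet, declare it lucky by an independent coin with probability $1-1/|\mathbb F|$.

The schedule fixes in advance who draws packets and when. Conditioned on all link states, all transmission coins and all earlier packets, each packet is lucky with the same probability. Hence the link states, transmission coins and luck of different rounds are independent. We may therefore expose them backwards in time, as in [12].

**The backward walk.** Fix a tier $j$ and a node $v$ in block $b$ that it serves. The *deadline* of $v$ in this tier is the end of slot
$$\theta=\phi(b)+3M(J-1-j)+2M.$$
All blocks from $b-m$ to $b+m$ work for tier $j$ throughout the slots $\theta-M+1,\dots,\theta$.

A walker starts at $v$ and goes through these $M$ slots in reverse order. It stops as soon as it is at an entry or in block $b-m$. It follows legs in reverse.

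- From a terminal $x$, it takes a leg to a node of label $d(x)-1$.
- If $v$ is not a terminal, the first leg goes to the top of a track through $v$ if there is one. Otherwise it goes to a terminal neighbor. We count these as a fast leg and a slow leg, respectively.

The walker uses at most $3h+1$ legs. Only a slow leg can increase its block, and only by one. So the walker and the relevant transmitters stay within blocks $b-m$ to $b+m$.

*On a slow leg* from $x$, the walker makes one *attempt* per slot. If $x$ is a terminal, let $e=(d(x)-1)\bmod3$. Otherwise let $e$ be the residue of the label of some terminal neighbor. Let $Y$ be the set of terminal neighbors of $x$ whose label is $e$ modulo 3. Since $x$ is not an entry, $1\le|Y|\le2^h$. If $x$ is a terminal, then by Lemma 3.3 all of $Y$ has label $d(x)-1$. In both cases $x$ listens in the rounds of residue $e$.

The attempt succeeds if, in one of these rounds, exactly one node of $Y$ transmits, its link to $x$ works, and its packet is lucky. The walker then moves to that node. For $2^{i-1}\le|Y|\le2^i$, a round of type $(e,i)$ achieves this with probability at least
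$$\frac1{2\exp(1)}\cdot q\cdot\frac12\ge\frac q{11}.$$
By (1), the attempt fails with probability at most $2^{-4r}$. A failure has *penalty* 1.

*On a fast leg* of color $i$, let the walker be at $x$, and let $\beta$ be the block of the parent of $x$. The walker waits for a slot with $\sigma-\beta\equiv i\pmod h$. It then makes an *attempt* to reach the top of the track or the first level of block $\beta$, whichever comes first.

To do so, it goes through the steps of the slot in reverse. Whenever the piece containing its parent edge is active, it *tries* to jump to the top of that piece. The try succeeds if the condition of Lemma 3.5 holds and the packet is lucky. By (1), a try fails with probability at most $2^{-9r}$.

After a successful try, the next piece is active in the preceding step. A failed try costs two steps. At most $H$ successful tries are needed, and at most one step is lost at the start. So the attempt fails only if at least $H/(3r)$ of its at most $2H$ tries fail. This has probability at most
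$$2^{2H}\cdot2^{-3H}\le2^{-4rh}.$$
After a failed attempt, the walker stays at $x$ and tries again $h$ slots earlier. Such a failure has penalty $h$. After a successful attempt that does not finish the leg, block $\beta-1$ runs color $i$ in the preceding slot, so the walker continues without waiting.

**Lemma 3.6.** *The walker stops within its $M$ slots with probability at least $1-2^{-m/2}$.*

*Proof.* Suppose that it does not stop. On each leg, every successful attempt after the first lowers the walker's block by one. The block rises at most $3h+1$ times and stays above $b-m$. So there are at most $m+2(3h+1)$ successful attempts. Waiting at the start of fast legs takes at most $h(3h+1)$ slots. Every other slot is covered by a penalty. The total penalty $\Lambda$ therefore satisfies
$$\Lambda\ge M-m-(h+2)(3h+1)\ge\frac m{2r}.$$

Given everything exposed so far, the penalty $y$ of an attempt satisfies $\mathbb E[2^{4ry}]\le2$. There are at most $M$ attempts, so $\mathbb E[2^{4r\Lambda}]\le2^M$. By Markov's inequality, the probability of not stopping is at most $2^{M-2m}\le2^{-m/2}$. ∎

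*Proof of Lemma 3.4.* Take a union bound over the at most $nJ|\mathbb F|^g$ choices of $v$, $j$ and $\mu$. Since $m$ is large enough, w.h.p. all walkers stop. We show, by induction on deadlines, that every served node knows every $\mu$ by its deadline.

Let the walker of $v$ stop at $u$. There are three cases.

- If $u\in L_0$, then $u$ knows $\mu$ from the start.
- If $u$ is another entry, then it is served by tier $j+1$. Its block is at most $b+m$, so its deadline in that tier is at most $\theta-2M$.
- Otherwise $u$ is served by tier $j$ and lies in block $b-m$, so its deadline is $\theta-M$.

In every case, $u$ knows $\mu$ by the end of slot $\theta-M$. Now read the walk forwards in time. Each move is the reception of a lucky packet, drawn by a node that already knows $\mu$. So $v$ knows $\mu$ by the end of slot $\theta$. Tier 0 serves every node, and thus every node decodes. ∎

### 3.5 Broadcast with Known Topology

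A *ring decomposition* of width $W$ is a partition of the nodes into sets $V_0,\dots,V_\rho$, with $s\in V_0$, that has two properties.

1. Every edge lies within one set or joins two consecutive sets.
2. Each $V_i$ induces a ring in which all nodes are within distance $W$ of the source set. The source set of $V_0$ is $\{s\}$. For $i\ge1$, it consists of the nodes of $V_i$ that have a neighbor in $V_{i-1}$.

We use Decay [4] to pass between rings. A phase of Decay has $\lceil\log n\rceil$ rounds, and each participant transmits in the $i$-th round with probability $2^{-i}$. By the calculation for slow legs above, a listener with a participating neighbor receives a packet in each phase with probability $\Omega(q)$.

**Lemma 3.7.** *Let $W=\Theta(\log^2n)$, with a sufficiently large constant. Given a ring decomposition of width $W$ and a good scaffold in each ring, $k$ messages can be broadcast w.h.p. in $(1+\varepsilon)\rho W/q+O(k\log n+\log^2n)$ rounds.*

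*Proof.* Split the messages into batches of size $g$, numbered from 0. Split time into epochs of $\lfloor(1+\varepsilon)W/q\rfloor$ rounds. Ring $i$ handles batch $j$ in epoch $i+3j$.

It first runs Lemma 3.4 with $\varepsilon/2$. All its nodes then run $O(\log n)$ phases of Decay with fresh packets. In each phase, a source node of ring $i+1$ comes to know a fixed $\mu$ with constant probability. By a union bound over $\mu$, all these nodes decode w.h.p.

Both parts fit into one epoch when the constant in $W$ is large. Rings that are active together have indices at least three apart, so they do not interfere. At most $\rho+3\lceil k/g\rceil$ epochs are needed, which gives the bound. ∎

**Theorem 1.2 (restated).** *With known topology, $k$ messages can be broadcast w.h.p. in $(1+\varepsilon)D/q+O(k\log n+\log^2n)$ rounds.*

*Proof.* Let $V_i$ be the set of nodes whose distance from $s$ lies in $[iW,(i+1)W)$. Then $\rho W\le D$. By Lemma 3.2, good scaffolds can be computed in advance in expected polynomial time. Apply Lemma 3.7. ∎

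### 3.6 Broadcast with Unknown Topology

We first build a scaffold inside one ring. We then find the rings with a collision wave and build their scaffolds right behind it.

Our main tool lets every node learn whether its closed neighborhood contains zero, one, or at least two nodes of a set $X$.

> **Count$(X)$.** Use $\Theta(\log n)$ pairs of rounds. In each pair, every node of $X$ transmits in one of the two rounds, chosen at random. A node calls a round *busy* if it transmits or hears non-silence.
>
> It answers "at least two" if both rounds of some pair are busy. Otherwise it answers "one" if some round is busy, and "zero" if none is.

By (R3), a single node of $X$ never makes both rounds of a pair busy. It makes one of them busy with probability at least $q$. Two nodes make both rounds busy with probability at least $q^2/2$. So all answers are correct w.h.p.

**Lemma 3.8.** *In a ring with $W=\Theta(\log^2n)$ whose source nodes know that they are sources, a good scaffold can be built w.h.p. in $O(\log^4n)$ rounds.*

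*Proof.* **Levels and parents.** The levels are found one after another with $W$ calls to Count. Then, for each residue modulo 3, the nodes on levels of that residue send their identifiers for $O(\log n)$ phases of Decay. Each node takes as its parent the first node it hears on the previous level.

**Step 1 of a thinning.** At level $\ell$, run Count on the set consisting of $A_\ell$ and the blocked nodes of $A_{\ell+1}$. Then run Count on the set of nodes that answered "at least two". A node of $A_\ell$ is blocked exactly if its second answer is not "zero".

The free nodes of $A_\ell$ now transmit the identifiers of their parents for $O(\log n)$ rounds. No parent is adjacent to two of them, so each parent learns its role. Over all levels, this takes $O(W\log n)$ rounds.

**Step 2.** One call to Count identifies the set $U$ of nodes that are heads nodes or adjacent to one. A second call, on $U$, identifies the dropped nodes.

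**Step 3.** The dropped nodes outside $U$ must each select a neighbor in $U$. We adapt the recruiting protocol of [12]. Repeat the following $O(\log^2n)$ times, cycling through the probabilities of Decay.

1. Sample a subset $U^*\subseteq U$ with the current probability, and run Count$(U^*)$.
2. Let $Y^*$ be the set of dropped nodes outside $U$ that have not yet selected and that have exactly one neighbor in $U^*$. They select that neighbor.
3. Run Count$(Y^*)$. The nodes of $U^*$ with a neighbor in $Y^*$ are exactly the selected ones, and they join $C$.

W.h.p. each of these dropped nodes selects a neighbor. This takes $O(\log^3n)$ rounds.

**Labels.** In each tier, the nodes sample $\Sigma_{j+1}$ locally, and one call to Count identifies the entries. Suppose that the labels up to $x$ are known. One call to Count finds the terminals adjacent to a terminal of label $x$.

Then, for each color in turn, the tops of label $x$ transmit continuously, and each other relay of that color starts repeating once it receives a packet. By Lemma 3.1(b), the signal stays on its own tracks and meets no collisions. It reaches their ends w.h.p. in $O(W)$ rounds. Unlabeled terminals reached in either way take the label $x+1$. A tier thus needs $O(h^2W)$ rounds for its labels.

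There are $Jh=O(\log n)$ thinnings, each taking $O(W\log n+\log^3n)$ rounds. The total is $O(\log^4n)$, and the scaffold is good w.h.p. by Lemma 3.2. ∎

**Theorem 1.3 (restated).** *With unknown topology and collision detection, $k$ messages can be broadcast w.h.p. in $(1+\varepsilon)D/q^2+O(k\log n+\log^4n)$ rounds. With reliable sensing, the first term is $(1+\varepsilon)D/q$.*

*Proof.* **The wave.** Choose $\lambda=\Theta(\log n)$ so that, w.h.p., every link works at least once in every $\lambda$ consecutive rounds of the execution. Put $a(s)=0$. For $v\ne s$, let $a(v)$ be the first round in which $v$ hears non-silence. Each node $v$ transmits in the $\lambda$ rounds after round $a(v)$.

Adjacent nodes then satisfy $|a(u)-a(v)|\le\lambda$, and every $v\ne s$ has a neighbor with a smaller value of $a$.

Let $s=v_0,v_1,\dots$ be a shortest path. Put $\tau_0=0$, and let $\tau_{i+1}$ be the first round after $\tau_i$ in which the link $(v_i,v_{i+1})$ works. By induction, $a(v_i)\le\tau_i$: in round $\tau_{i+1}$, either $v_i$ is still transmitting, or it has finished and $v_{i+1}$ has already been reached. A Chernoff bound now gives, w.h.p.,
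$$\max_va(v)\le(1+\varepsilon)D/q+O(\log n).$$
With reliable sensing, $a(v)$ is exactly the distance from $s$ to $v$.

**The rings.** Take $W\ge2\lambda$ as in Lemma 3.7, and let
$$V_i=\{v:\ iW\le a(v)<(i+1)W\}.$$
Edges join only equal or consecutive sets. Following decreasing values of $a$ from a node of $V_i$ leads to its source set in fewer than $W$ hops. So this is a ring decomposition, and $\rho W\le\max_va(v)$.

**The scaffolds.** After round $(i+2)W$, the wave has ended at all nodes of $V_i$ and at their neighbors. From then on, ring $i$ builds its scaffold, using only the rounds congruent to $i$ modulo 3. It first finds its source set by Count$(V_{i-1})$, for which the nodes of $V_{i-1}$ transmit in these rounds. It then applies Lemma 3.8. Different rings do not interfere, and ring $i$ finishes by round $(i+2)W+\Pi$, where $\Pi=O(\log^4n)$.

**The messages.** Start epoch 0 of Lemma 3.7 after round $\Pi+5W$. An epoch has at least $W$ rounds. So when ring $i$ first becomes active, all rings up to $i+3$ have finished their scaffolds, and the broadcast never interferes with the construction. The total time is
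$$\Pi+5W+\frac{1+\varepsilon}{q}\max_va(v)+O(k\log n+\log^2n).$$
Substituting the two bounds on $\max_va(v)$ and rescaling $\varepsilon$ proves the theorem. ∎
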